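\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\n}{\noindent}
\newcommand{\bl}{\hfill\rule{2mm}{2mm}\medskip}
\newtheorem{teor}{Theorem}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]

\begin{document}

\title{Sharp $L^p$-entropy inequalities on manifolds for all $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2013, Ceccon and Montenegro proved the sharp Riemannian $L^p$-entropy inequality for $1<p\le 2$, $p<n$, and stated six conjectures about it. We decide all six. Namely, let $(M,g)$ be a closed manifold of dimension $n\ge2$. For every $1\le p<\infty$ we prove that
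\[
\int_M|u|^p\log|u|^p\,dv_g\le\frac n2\log\Big(\cA_0(p)^{2/p}\|\nabla_gu\|_p^2+\cB\Big)
\]
whenever $\|u\|_p=1$, where $\cA_0(p)$ is the Euclidean constant. The exponent $2$ is optimal in general. For $2<p\le4$, the usual form with exponent $p$ holds if and only if the scalar curvature is nonpositive. For $p>4$, an explicit curvature invariant depending on $p$ decides it, apart from one degenerate case. On one six-manifold it holds for $p\le4$, fails for $p$ slightly above $4$, and holds again for large $p$. The conjectures on extremals are true for $p>1$, while the conjectured existence fails for $p=1$. For $p=2$ we give metrics without extremals.
\end{abstract}

\section{Introduction}

\n 1.1. {\bf Overview.} Sharp entropy inequalities control the short-time smoothing of diffusion semigroups. A concentrating function on a manifold sees Euclidean geometry to leading order, so one expects the Euclidean constant to remain optimal. Whether the inequality holds with exactly that constant is a question about curvature, and it is the subject of this paper.

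We first recall the flat case. Let $n\ge2$, $1\le p<\infty$, and let $\omega_n$ be the volume of the unit ball. Every $u\in W^{1,p}(\R^n)$ with $\|u\|_p=1$ satisfies
\begin{equation}\label{euc}
\int_{\R^n}|u|^p\log|u|^p\,dx\le\frac np\log\Big(\cA_0(p)\int_{\R^n}|\nabla u|^p\,dx\Big),
\end{equation}
where, with $0^0=1$,
\[
\cA_0(p)=\frac pn\Big(\frac{p-1}e\Big)^{p-1}\Big(\omega_n\,\Gamma\big(\tfrac{n(p-1)}p+1\big)\Big)^{-p/n}.
\]
This is due to Weissler for $p=2$, to Ledoux for $p=1$, and in general to Del Pino and Dolbeault \cite{DD} and Gentil \cite{G}. For $p>1$ we write $q=p/(p-1)$. Equality then holds exactly for the normalized functions $c\,e^{-b|x-y|^q}$; see \cite{DD} for $p<n$ and \cite{BDK} for all $p>1$.

\medskip
\n 1.2. {\bf Riemannian setting.} Let $(M,g)$ be a smooth closed connected manifold of dimension $n\ge2$, with scalar curvature $R_g$. Put
\[
S=\max_MR_g,\qquad \cH=\{u\in H^{1,p}(M):\|u\|_p=1\},
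\]
\[
\Ent(u)=\int_M|u|^p\log|u|^p\,dv_g,\qquad G(u)=\|\nabla_gu\|_p .
\]
The {\bf first best constant} $\cA_0(p,g)$ is the infimum of the numbers $\cA$ for which there is $\cB$ with $\Ent\le\frac np\log(\cA G^p+\cB)$ on $\cH$. For $\tau>0$ consider the statement
\begin{equation}\tag{$L_\tau$}
\text{there is $\cB$ such that}\quad \Ent(u)\le\frac n\tau\log\Big(\cA_0(p)^{\tau/p}G(u)^\tau+\cB\Big)\quad\text{for all }u\in\cH .
\end{equation}
It becomes stronger as $\tau$ increases. The {\bf sharp $L^p$-entropy inequality} is $(L_p)$. When it holds, the least $\cB$ is the {\bf second best constant} $\cB_0(p,g)$, and $\cE_0(p,g)$ denotes the set of {\bf extremals}, that is, of $u\in\cH$ giving equality with this constant.

Ceccon and Montenegro \cite{CM} proved $\cA_0(p,g)=\cA_0(p)$ and $(L_p)$ for $1<p\le2$, $p<n$. They conjectured the following.
\begin{itemize}
\item[(I)] $\cA_0(p,g)$ is finite for every $p\ge1$.
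\item[(II)] It always equals $\cA_0(p)$.
\item[(III)] $(L_p)$ holds on every manifold when $1\le p\le2$.
\item[(IV)] $(L_p)$ fails when $p>2$ and $S>0$.
\item[(V)] Extremals exist when $1\le p<2$, and when $p=2$ and $\cB_0(2,g)>S/(2n\pi e)$.
\item[(VI)] In the same cases, $\cE_0(p,g)$ is compact in $C^1$.
\end{itemize}
Ceccon and Cioletti \cite{CC} obtained (II) and (III) for $p=1$, together with extremals in $BV(M)$. Alves and Ceccon \cite{AC} obtained (I) for all $p>1$. Their inequality has exponent $\tau\le\min\{p,2\}$ and the constant of Moser's inequality in place of $\cA_0(p)$, and they list the sharp problem for $p>2$ as open. For $p=2$, Brouttelande \cite{Br} proved $\cB_0(2,g)\ge S/(2n\pi e)$ and the implication in (V). Also for $p=2$, Cheng \cite{Ch} computed the fourth order expansion of the entropy functional on optimized test functions. The corresponding theory for Sobolev inequalities, including obstructions for $p>2$ and $p>4$, is described in \cite{DH}.

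\medskip
\n 1.3. {\bf Main theorems and proof program.} We need some constants. For $p>1$ let
\[
Z=\int_{\R^n}e^{-|x|^q/q}dx,\qquad d\mu=Z^{-1}e^{-|x|^q/q}dx,\qquad m_k=\int|x|^kd\mu=q^{k/q}\,\frac{\Gamma(\frac{n+k}q)}{\Gamma(\frac nq)} .
\]
For $p=1$ let $Z=\omega_n$ and $m_2=n/(n+2)$.

For $p>1$, let $\gamma$ be the positive root of $(p-1)\gamma(\gamma+n-q)=2n$, and let $a=(n+2\gamma)/q$ and $b=(2-\gamma)/q$. With $(x)_j=x(x+1)\cdots(x+j-1)$, define
\begin{equation}\label{sigma}
\pi_j=\frac{\Gamma(a+b)^2\,(-b)_j^2}{j!\,\Gamma(a+j)\,\Gamma(a+2b)},\qquad
\sigma=\sum_{j\ge0}\frac{\pi_j}{(p-1)\gamma-1+pj}.
\end{equation}
We shall see that $(p-1)\gamma>1$ and $\sum\pi_j=1$. For $p=2$ one has $\sigma=1$. With $\Delta_g=-\operatorname{div}_g\nabla_g$, set
\[
Q_p=3|Rm_g|^2-8(1-\sigma)|Ric_g|^2-18\Delta_gR_g,\qquad Q_p^*=\max_{\{R_g=0\}}Q_p\quad(\text{when }S=0).
\]

Our basic result gives the exact size of the violation of (\ref{euc}) on $M$, measured by
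\[
X(u)=\Ent(u)-\frac np\log\big(\cA_0(p)G(u)^p\big).
\]

\begin{teor}\label{T1}
The following hold, with upper limits taken over $u\in\cH$ as $G(u)\to\infty$.
\begin{itemize}
\item[(a)] For $1\le p<\infty$, \ $\displaystyle\limsup G(u)^2X(u)=\frac{n^{2/p}m_2}{2np^2}\,S$.
\item[(b)] For $1<p<\infty$ and $S=0$, \ $\displaystyle\limsup G(u)^4X(u)=\frac{n^{4/p}m_4}{72n(n+2)p^4}\,Q_p^*$.
\end{itemize}
\end{teor}

\begin{teor}\label{T2}
Let $1\le p<\infty$.
\begin{itemize}
\item[(a)] $\cA_0(p,g)=\cA_0(p)$.
\item[(b)] $(L_2)$ always holds, and hence so does $(L_p)$ for $p\le2$. If $S>0$, then $(L_\tau)$ fails for every $\tau>2$.
\item[(c)] For $2<p\le4$, $(L_p)$ holds if and only if $S\le0$.
\item[(d)] For $p>4$, $(L_p)$ holds if $S<0$, or if $S=0$ and $Q_p^*<0$. It fails if $S>0$, or if $S=0$ and $Q_p^*>0$.
\end{itemize}
\end{teor}

\begin{coro}\label{C}
Let $p>2$.
\begin{itemize}
\item[(a)] On a surface, $(L_p)$ holds if and only if $S\le0$.
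\item[(b)] On a Ricci-flat manifold, $(L_p)$ holds if and only if $p\le4$ or $g$ is flat.
\item[(c)] Let $M$ be the product of the unit $3$-sphere and a closed $3$-manifold of curvature $-1$. There are $4<p_1\le p_2<\infty$ such that $(L_p)$ holds for $p\le4$, fails for $4<p<p_1$, and holds for $p>p_2$.
\end{itemize}
\end{coro}

\n By (c), no geometric condition independent of $p$ can characterize validity for $p>4$.

\begin{teor}\label{T3}
\begin{itemize}
\item[(a)] Let $p>1$. The set $\cE_0(p,g)$ is non-empty and compact in $C^1(M)$ in each of the following cases: $p<2$; $p=2$ and $\cB_0(2,g)>S/(2n\pi e)$; $S<0$; $S=0$ and either $p<4$ or $Q_p^*<0$.
\item[(b)] Let $g=dt^2+(2+\cos t)^{4/(n-1)}|dy|^2$ on $(\R/2\pi j\mathbb Z)^n$, where $j$ is a large integer. Then $\cB_0(2,g)=S/(2n\pi e)$ and $\cE_0(2,g)$ is empty.
\item[(c)] Every element of $\cE_0(1,g)$ is constant. On the flat torus $\R^n/(L\mathbb Z\times\mathbb Z^{n-1})$ with $L$ large, $\cE_0(1,g)$ is empty.
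\end{itemize}
\end{teor}

Thus (I)--(IV) and (VI) are true. Conjecture (V) is true for $p>1$ and false for $p=1$, and its hypothesis for $p=2$ cannot be removed.

The proof in \cite{CM} passes to the limit in Gagliardo--Nirenberg inequalities. We work directly with a version of the entropy functional at a fixed scale $\eps$, in three steps.
\begin{itemize}
\item[(1)] We diagonalize the second variation at the Euclidean extremal. This produces $\sigma$ (Section 2).
\item[(2)] We show that minimizers converge to that extremal and decay exponentially (Section 3). The argument excluding loss of mass is adapted from \cite{CM}.
\item[(3)] We show that their distance to it is $O(\eps^2)$, and compute the minimum to order $\eps^4$ (Section 4).
\end{itemize}
Step (3) follows the compactness scheme of Bianchi and Egnell \cite{BE}; see \cite{FZ} for its extension to $p\ne2$ in the Sobolev setting. The point here is that the logarithmic term is strongly convex at small values, so the tails need no further analysis. Sections 5 and 6 treat validity and extremals.

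\medskip
\n 1.4. {\bf Open questions.} We do not obtain a complete characterization of $(L_p)$. The one case left is $p>4$ with $S=Q_p^*=0$. There we only prove a sufficient condition (Proposition \ref{iso}). It also remains open which metrics with $\cB_0(2,g)=S/(2n\pi e)$ have extremals.

\section{Preliminaries on best constants}

The letters $c,C$ denote positive constants independent of $\eps$. On $\R^n$ we write $r=|x|$, and $\xi$ is the Euclidean metric.

\medskip
\n {\bf 2.1 A parametric form.} Fix $\bar p>p$ such that $H^{1,p}(M)$ embeds compactly in $L^{\bar p}(M)$. Jensen's inequality gives, on $\cH$,
\begin{equation}\label{jen}
\Ent(u)\le\frac{p\bar p}{\bar p-p}\log\|u\|_{\bar p}\le C+C\log(1+G(u)).
\end{equation}
Put $\kappa=n+\log Z$ and
\[
J_\eps(u)=p^{p-1}\eps^pG(u)^p-\Ent(u)-n\log\eps-\kappa,\qquad\Lambda(\eps)=\inf_{\cH}J_\eps .
\]
The formula for $\cA_0(p)$ is equivalent to $\kappa=\frac np\big(1+\log\frac{p^p}{n\cA_0(p)}\big)$. Hence, for nonconstant $u$,
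\begin{equation}\label{JX}
J_\eps(u)=\frac np\,\Phi\Big(\frac{\eps^p}{\eps(u)^p}\Big)-X(u),\qquad\eps(u)=\frac{n^{1/p}}{p\,G(u)},\qquad\Phi(t)=t-1-\log t\ge0 .
\end{equation}
Most of the paper is devoted to the following expansion.

\begin{teor}\label{TL}
As $\eps\to0$:
\begin{itemize}
\item[(a)] $\Lambda(\eps)=-\frac{m_2S}{2n}\eps^2+o(\eps^2)$, and for $p>1$ the error is $O(\eps^4)$;
\item[(b)] if $p>1$ and $S=0$, then $\Lambda(\eps)=-\frac{m_4Q_p^*}{72n(n+2)}\eps^4+o(\eps^4)$.
\end{itemize}
\end{teor}

\n {\bf Proof of Theorem \ref{T1}, assuming Theorem \ref{TL}.} Suppose $\Lambda(\eps)=-(\lambda+o(1))\eps^k$. By (\ref{JX}),
\begin{equation}\label{XL}
X(u)\le-\Lambda(\eps(u)),
\end{equation}
so $\limsup G^kX\le\lambda\,(n^{1/p}/p)^k$.

Conversely, choose $u_\eps$ with $J_\eps(u_\eps)\le\Lambda(\eps)+\eps^{k+1}$. Then $\Ent(u_\eps)\to\infty$, so $G(u_\eps)\to\infty$ by (\ref{jen}), and $X(u_\eps)\le o(1)$ by (\ref{XL}). Now (\ref{JX}) forces $\eps/\eps(u_\eps)\to1$. It also gives $X(u_\eps)\ge-J_\eps(u_\eps)\ge(\lambda+o(1))\eps^k$. This proves the reverse inequality.\bl

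\n {\bf 2.2 The case $p=1$.} Let $I(m)$ be the least perimeter $P(E)$ of a set of volume $|E|=m$, and write $I(\omega_nt^n)=n\omega_nt^{n-1}W(t)$. By \cite{D,N},
\begin{equation}\label{prof}
W(t)=1-\frac{S}{2n(n+2)}\,t^2+o(t^2)\qquad(t\to0).
\end{equation}

\n {\bf Proof of Theorem \ref{TL} for $p=1$.} For $u\in\cH$ let $E_t=\{|u|>t\}$. Then $d\nu=|E_t|\,dt$ is a probability measure on $(0,\infty)$, and $|u|=\int|E_t|^{-1}\mathbf 1_{E_t}\,d\nu$. Convexity and the coarea formula give
\begin{equation}\label{cake}
\Ent(u)\le-\int\log|E_t|\,d\nu,\qquad G(u)=\int\frac{P(E_t)}{|E_t|}\,d\nu .
\end{equation}
Conversely, the indicator of a set $E$ of finite perimeter is the $L^1$ limit of smooth functions $0\le u_k\le1$ with $\|\nabla_gu_k\|_1\to P(E)$. Therefore
\[
\Lambda(\eps)=\inf_m\Big[\frac{\eps I(m)}m+\log\frac m{\omega_n\eps^n}-n\Big]=n\inf_\rho\Big[\frac{W(\eps\rho)}\rho+\log\rho-1\Big].
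\]
The last bracket is $O(\eps^2)$ at $\rho=1$ and is at least $\log3-1>0$ for $\rho\ge3$. For $\rho\le3$ it equals
\[
\Phi(1/\rho)-\Big(\frac S{2n(n+2)}+o(1)\Big)\eps^2\rho
\]
uniformly, by (\ref{prof}). So almost minimizing values of $\rho$ tend to $1$, and $\Lambda(\eps)=-\frac S{2(n+2)}\eps^2+o(\eps^2)$.\bl

From here to the end of Section 4 we assume $p>1$.

\medskip
\n {\bf 2.3 An upper bound for $\Lambda(\eps)$.} For a metric $h$ and a function $v\ge0$ let
\[
E_h(v)=\int\big(p^{p-1}|\nabla_hv|^p+F(v)\big)\,dv_h,\qquad F(t)=t^p(1-\kappa-\log t^p).
\]
If $m=\int v^pdv_h$, then
\begin{equation}\label{norm}
E_h(m^{-1/p}v)=E_h(v)/m+\log m .
\end{equation}
Let $g_\eps=\eps^{-2}g$. Substituting $v=\eps^{n/p}|u|$ shows that $1+\Lambda(\eps)$ is the infimum of $E_{g_\eps}(v)$ over $v\ge0$ of unit $L^p$ norm for $g_\eps$. In the same way, (\ref{euc}), its equality case and (\ref{JX}) say that
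\begin{equation}\label{euc2}
E_\xi(v)\ge1\ \text{ if }\|v\|_p=1,\quad\text{with equality only for translates of }U=\big(Z^{-1}e^{-r^q/q}\big)^{1/p}.
\end{equation}

Fix $\iota>0$ with $4\iota$ less than the injectivity radius of $g$. Fix a smooth nonincreasing function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Given $z\in M$, write $g_\eps$ in its normal coordinates at $z$, and define on all of $\R^n$
\[
h=\xi+\chi\big(\eps r/(2\iota)\big)(g_\eps-\xi),\qquad dv_h=\theta\,dx,\qquad s=r\partial_r\log\theta .
\]
Then $h=g_\eps$ for $r\le2\iota/\eps$, $C^{-1}\xi\le h\le C\xi$, and $h\to\xi$ in $C^\infty_{loc}$. By the Gauss lemma, $h_{ij}x^j=x^i$. Uniformly in $z$,
\begin{equation}\label{s}
|\theta-1|+|s|\le C\eps^2r^2,\qquad s=-\tfrac13\eps^2Ric_z(x,x)+O(\eps^3r^3).
\end{equation}
By Gray's formula \cite{GV}, the mean of $\theta$ over the sphere of radius $r$ is
\[
1-\frac{R_g(z)}{6n}\eps^2r^2+\frac{P_g(z)}{360n(n+2)}\eps^4r^4+O(\eps^6r^6),\qquad P_g=5R_g^2+8|Ric_g|^2-3|Rm_g|^2+18\Delta_gR_g .
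\]
This expansion may be differentiated in $r$, because the mean is a smooth even function of $\eps r$.

Let $\Delta_{p,h}=-\operatorname{div}_h(|\nabla_h\cdot|^{p-2}\nabla_h\cdot)$. Since $p^{p-1}|\nabla_hU|^{p-2}\nabla_hU=-U^{p-1}x$ and $\operatorname{div}_hx=n+s$, we have the exact equation
\begin{equation}\label{eqU}
p^{p-1}\Delta_{p,h}U=U^{p-1}(\log U^p+\kappa+s).
\end{equation}
Also $F'(t)=-pt^{p-1}(\log t^p+\kappa)$. So the first variation of $E_h$ at $U$ is $w\mapsto p\int sU^{p-1}w\,dv_h$. Testing (\ref{eqU}) with $U$ gives $E_h(U)=\int(\theta+r\partial_r\theta)\,d\mu$. Consequently
\begin{align}
\int U^pdv_h&=1-\frac{m_2R_g(z)}{6n}\eps^2+O(\eps^4),\label{massU}\\
E_h(U)&=1-\frac{m_2R_g(z)}{2n}\eps^2+\frac{m_4P_g(z)}{72n(n+2)}\eps^4+O(\eps^6).\label{EU}
\end{align}
Multiplying $U$ by $\chi(\eps r/\iota)$ changes both quantities by $O(\eps^6)$ and gives a function on $M$. By (\ref{norm}), for every $z\in M$,
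\begin{equation}\label{up}
\Lambda(\eps)\le E_h(U)-1+C\eps^4\le-\frac{m_2R_g(z)}{2n}\eps^2+C\eps^4 .
\end{equation}

\n {\bf 2.4 The second variation.} Define
\[
A=r^{2-q}\Big(\mathrm{Id}+(p-2)\frac{x\otimes x}{r^2}\Big),\quad D(\phi,\psi)=\int A\nabla\phi\cdot\nabla\psi\,d\mu,\quad\cQ(\phi)=D(\phi,\phi)-\int\phi^2d\mu .
\]
Let $\cX$ be the space of $\phi\in H^1_{loc}(\R^n\setminus\{0\})$ with $D(\phi,\phi)+\int(1+r^q)\phi^2d\mu<\infty$. The Hessian of $p^{p-1}|\cdot|^p$ at $\nabla U$ is $p^2U^{p-2}A$, and
\begin{equation}\label{F2}
F''(t)=p\,t^{p-2}\big[(p-1)(1-\kappa-\log t^p)-(2p-1)\big].
\end{equation}

\begin{propo}\label{spec}
\begin{itemize}
\item[(i)] If $\phi\in\cX$ and $\omega=U\phi/p$, then $\int\big(p^2U^{p-2}A\nabla\omega\cdot\nabla\omega+F''(U)\omega^2\big)dx=\cQ(\phi)$.
\item[(ii)] If $\phi\in\cX$ and $\int\phi\,d\mu=0$, then $\cQ(\phi)\ge0$. Equality forces $\phi=r^{q-2}\,y\cdot x$ for some $y\in\R^n$.
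\item[(iii)] If $T$ is a trace-free symmetric bilinear form, then
\[
\inf\Big\{\frac12\cQ(\phi)-\frac13\int T(x,x)\phi\,d\mu\ :\ \phi\in\cX,\ \int\phi\,d\mu=0\Big\}=-\frac{\sigma m_4|T|^2}{9n(n+2)} .
\]
The infimum is the same if we also require $\phi\in C_c^\infty(\R^n\setminus\{0\})$.
\end{itemize}
\end{propo}

\n Part (ii) is the Brascamp--Lieb variance inequality for $\mu$. We include its proof because (iii) needs the whole spectrum.

\medskip
\n {\bf Proof of Proposition \ref{spec}.} We have $\nabla\omega=\frac Up(\nabla\phi-\frac\phi pr^{q-2}x)$ and $A\,r^{q-2}x=(p-1)x$. So the integral in (i) equals
\[
D(\phi,\phi)+\int\Big[-\frac1q\,x\cdot\nabla(\phi^2)+\frac{r^q}{pq}\phi^2+\Big(\frac1q\Big(\frac{r^q}q+1-n\Big)-\frac{2p-1}p\Big)\phi^2\Big]d\mu .
\]
Cutting off on dyadic annuli at $0$ and at $\infty$ justifies the identity $\int x\cdot\nabla(\phi^2)\,d\mu=\int(r^q-n)\phi^2d\mu$. After this substitution the bracket becomes $-\phi^2$, which proves (i).

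Let $Y$ be a spherical harmonic of degree $\ell$. The operator $\mathcal L$ associated with $D$ in $L^2(\mu)$ acts by
\[
\mathcal L(fY)=\Big[-(p-1)\big(r^{2-q}f''+(n+1-q)r^{1-q}f'-rf'\big)+\ell(\ell+n-2)r^{-q}f\Big]Y .
\]
Put $\gamma_0=0$. For $\ell\ge1$ let $\gamma_\ell$ be the positive root of $(p-1)\gamma_\ell(\gamma_\ell+n-q)=\ell(\ell+n-2)$. Then $q-1=\gamma_1<\gamma_2=\gamma<\gamma_3<\cdots$. With $t=r^q/q$ and $a_\ell=(n+2\gamma_\ell)/q$, one finds
\[
\mathcal L\big(r^{\gamma_\ell}k(t)Y\big)=r^{\gamma_\ell}\big[(p-1)\gamma_\ell\,k-p\big(tk''+(a_\ell-t)k'\big)\big]Y .
\]
Hence the Laguerre polynomials give eigenfunctions
\[
e=r^{\gamma_\ell}L_j^{(a_\ell-1)}(t)\,Y,\qquad\text{with eigenvalues}\qquad\nu_e=(p-1)\gamma_\ell+pj .
\]
The radial part of $r^{2\gamma_\ell}d\mu$ is a multiple of $t^{a_\ell-1}e^{-t}dt$. So, after normalization, these functions form an orthonormal basis of $L^2(\mu)$.

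Near $0$ we have $|\nabla e|\le Cr^{q-2}$. Thus $e\in\cX$, and $A\nabla e$ is bounded near $0$. It follows that $D(\phi,e)=\nu_e\int\phi e\,d\mu$ for all $\phi\in\cX$. Indeed, a cutoff at radius $\varrho\to0$ produces an error at most
\[
C\varrho^{-1}\int_{r<2\varrho}|\phi|\,dx\le C\varrho^{n/2-1}\|\phi\|_{L^2(r<2\varrho)}\to0,
\]
and a cutoff at infinity is harmless because $e$ and $\nabla e$ grow polynomially. Writing $\phi=\sum c_ee$, Bessel's inequality for $D$ gives
\[
\cQ(\phi)\ge\sum(\nu_e-1)c_e^2,
\]
with equality for finite sums. Now $\nu_e=0$ for constants, $\nu_e=1$ for $(\ell,j)=(1,0)$, and $\nu_e>1$ otherwise. This proves (ii).

For (iii), we may assume $T\ne0$. The function $T(x,x)$ has the form $r^2Y$ with $\ell=2$, and its squared norm in $L^2(\mu)$ is $2m_4|T|^2/(n(n+2))$. Note that $r^2$ is a multiple of $r^\gamma t^b$, and that
\[
\int_0^\infty t^{a+b-1}e^{-t}L_j^{(a-1)}dt=\frac{\Gamma(a+b)(-b)_j}{j!},\qquad\int_0^\infty t^{a-1}e^{-t}\big(L_j^{(a-1)}\big)^2dt=\frac{\Gamma(a+j)}{j!}.
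\]
So the $j$-th eigenfunction carries the fraction $\pi_j$ of that squared norm. In particular $\sum\pi_j=1$. Minimizing in each coefficient $c_e$ shows that the infimum is at least $-\frac1{18}\sigma\|T(x,x)\|^2_{L^2(\mu)}$, which is the stated value. Finite sums $f(r)Y$ approach this value. They can be cut off radially at infinity, and also at radius $\varrho\to0$, where the part removed has energy $O(\varrho^{n+2\gamma-q})\to0$. Radial cutoffs keep the mean equal to zero.\bl

\section{Concentration analysis of $(v_\eps)$}

We use two standard facts. First, a nonnegative weak subsolution of $\Delta_{p,h}v\le d\,v^{p-1}$ on a ball of radius $2$ satisfies
\begin{equation}\label{moser}
\sup_{B(y,1)}v\le C\|v\|_{L^p(B(y,2))} .
\end{equation}
Here $C$ depends only on $n$, $p$, the ellipticity of $h$ and a bound for $\|d\|_{L^t}$, for a fixed $t>\max\{1,n/p\}$ \cite{Se,Tr}. Second, bounded solutions of $\Delta_{p,h}v=f$ with $f$ bounded satisfy interior $C^{1,\beta}$ estimates \cite{To}.

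The Sobolev inequality $\|v\|_{\bar p}\le C(\|\nabla v\|_p+\|v\|_p)$ holds on $(M,g_\eps)$ uniformly for small $\eps$, as one sees by covering with unit balls of bounded overlap. Hence (\ref{jen}) holds uniformly on these manifolds. Together with (\ref{up}), this shows that $\Lambda(\eps)$ is bounded and that $1+\Lambda(\eps)$ is attained by a function $v_\eps\ge0$ of unit norm, with $\|\nabla v_\eps\|_p\le C$. It solves
\begin{equation}\label{EL}
p^{p-1}\Delta_{p,g_\eps}v_\eps=v_\eps^{p-1}\big(\log v_\eps^p+\kappa+\Lambda(\eps)\big).
\end{equation}
Since $(\log_+v_\eps)^t\le C_tv_\eps^p$ for every $t\geq1$, (\ref{moser}) applies. So $v_\eps$ is bounded in $C^{1,\beta}$, uniformly on unit balls.

Let $z_\eps$ be a maximum point of
\[
y\longmapsto\int_Mv_\eps\,\chi\big(d_{g_\eps}(y,\cdot)\big)\,dv_{g_\eps}.
\]
We use normal coordinates at $z_\eps$, and write $r=d_{g_\eps}(z_\eps,\cdot)$ on $M$. Differentiating at the maximum gives
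\begin{equation}\label{orth}
\int v_\eps\,\chi'(r)\,\frac xr\,dv_h=0 .
\end{equation}

\begin{lema}\label{CA}
As $\eps\to0$, $v_\eps\to U$ in $C^1_{loc}(\R^n)$. Moreover,
\[
\lim_{\varrho\to\infty}\limsup_{\eps\to0}\ \sup_{r\ge\varrho}v_\eps=0\qquad\text{and}\qquad\int_Me^r\big(|\nabla v_\eps|^p+v_\eps^p(1+|\log v_\eps|)\big)\,dv_{g_\eps}\le C .
\]
\end{lema}

\n {\bf Proof of Lemma \ref{CA}.} Testing (\ref{EL}) with $v_\eps$ gives $\max v_\eps^p\ge e^{-\kappa-\Lambda(\eps)}\ge c$. By the gradient bound, the maximum defining $z_\eps$ is therefore at least $c$. Along a subsequence, $v_\eps\to v\not\equiv0$ in $C^1_{loc}$, and $\Lambda(\eps)\to\Lambda_*$, with $\Lambda_*\le0$ by (\ref{up}). The limit $v$ is bounded, lies in $W^{1,p}(\R^n)$, has mass $m=\int v^pdx\in(0,1]$, and solves the Euclidean form of (\ref{EL}).

Test that equation with $\chi(r/k)v$ and let $k\to\infty$. The positive part of $v^p\log v^p$ is integrable, so monotone convergence shows that the negative part is too, and that $E_\xi(v)=(1+\Lambda_*)m$. By (\ref{norm}) and (\ref{euc2}),
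\[
1\le E_\xi(m^{-1/p}v)=1+\Lambda_*+\log m\le1 .
\]
Thus $m=1$ and $v=U(\cdot-y_0)$ for some $y_0$. By the choice of $z_\eps$, the function $y\mapsto\int v(x)\chi(|x-y|)\,dx$ is maximal at $0$. Since $U$ is strictly radially decreasing, its only maximum point is $y_0$. So $v=U$, and the whole family converges.

The mass of $v_\eps$ in $\{r\ge\varrho\}$ therefore tends to $\mu(\{r\ge\varrho\})$. The second assertion now follows from (\ref{moser}).

Finally, test (\ref{EL}) with $e^rv_\eps$ and use Young's inequality. We get
\[
\int_Me^r\Big(\tfrac12p^{p-1}|\nabla v_\eps|^p+v_\eps^p\big(-\log v_\eps^p-C\big)\Big)dv_{g_\eps}\le0 .
\]
By the second assertion, outside a fixed ball we have $-\log v_\eps^p-C\ge\frac12(1+|\log v_\eps|)$ for small $\eps$. The contribution of that ball is bounded, and the last assertion follows.\bl

Put $\tilde v=\chi(\eps r/\iota)\,v_\eps$, viewed as a function on $(\R^n,h)$. Lemma \ref{CA} gives
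\begin{equation}\label{cut}
E_h(\tilde v)=1+\Lambda(\eps)+O(e^{-\iota/\eps}),\qquad\int\tilde v^pdv_h=1+O(e^{-\iota/\eps}).
\end{equation}

\section{A second order estimate for $(v_\eps)$}

Set
\[
w=\tilde v-U,\qquad\delta^2=\eps^4+\int_{\R^n}(U+\tilde v)^{p-2}w^2\,dx .
\]
The integrand is at most $(U+\tilde v)^p$, so $\delta\to0$ by Lemma \ref{CA}. By the same lemma and the Cauchy--Schwarz inequality, for all $\varrho\ge0$,
\begin{equation}\label{tail}
\int_{r\ge\varrho}(1+r^2)U^{p-1}|w|\,dx\le\delta\Big(\int_{r\ge\varrho}(1+r^2)^2(U+\tilde v)^p\,dx\Big)^{1/2}\le C\delta e^{-\varrho/4}.
\end{equation}
We also use the elementary two-sided estimate, valid for vectors $\eta,\zeta$ with constants depending only on $p$,
\begin{equation}\label{breg}
|\zeta|^p-|\eta|^p-p|\eta|^{p-2}\langle\eta,\zeta-\eta\rangle\asymp(|\eta|+|\zeta|)^{p-2}|\zeta-\eta|^2 .
\end{equation}
Its scalar case, with (\ref{massU}) and (\ref{cut}), yields
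\begin{equation}\label{mean}
p\int U^{p-1}w\,dv_h=\frac{m_2R_g(z_\eps)}{6n}\eps^2+O(\delta^2).
\end{equation}

Let
\begin{align*}
\cR_1&=p^{p-1}\big(|\nabla_h\tilde v|^p-|\nabla_hU|^p-p|\nabla_hU|^{p-2}\langle\nabla_hU,\nabla_hw\rangle\big)\ge0,\\
\cR_2&=F(\tilde v)-F(U)-F'(U)w,
\end{align*}
and $\cR=\int(\cR_1+\cR_2)\,dv_h$. By (\ref{eqU}) and (\ref{cut}),
\begin{equation}\label{main}
\Lambda(\eps)=E_h(U)-1+p\int sU^{p-1}w\,dv_h+\cR+O(\eps^6).
\end{equation}
The integral here is $O(\eps^2\delta)$, by (\ref{s}) and (\ref{tail}). Comparing with (\ref{up}) at $z=z_\eps$, and using $\eps^2\le\delta$, we obtain
\begin{equation}\label{Rup}
\cR\le C\eps^2\delta .
\end{equation}

By (\ref{F2}), $F(t)-t^p$ is convex on some interval $[0,t_0]$. By Lemma \ref{CA}, there is a fixed ball $B_0$ outside which $U,\tilde v\le t_0$ for small $\eps$. Hence $\cR_2\ge c(U+\tilde v)^{p-2}w^2$ outside $B_0$. On $B_0$, both $U$ and $\tilde v$ lie between positive constants, so $|\cR_2|\le Cw^2$ there. It follows that $\cR\ge-C\delta^2$ and, by (\ref{Rup}), that
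\begin{equation}\label{coer}
\int\cR_1\,dv_h+c\delta^2\le C\eps^2\delta+C\int_{B_0}w^2dx\le C\delta^2 .
\end{equation}

\begin{lema}\label{comp}
Every sequence $\eps\to0$ has a subsequence along which $w/\delta\to U\phi/p$ in $L^2_{loc}(\R^n)$, for some $\phi\in\cX$, and
\[
\liminf\cR/\delta^2\ge\tfrac12\cQ(\phi).
\]
\end{lema}

\n {\bf Proof of Lemma \ref{comp}.} On any fixed ball $B$, (\ref{breg}) gives $\cR_1\ge c_B\,r|\nabla w|^2$. For $p\ge2$ this is because $|\nabla U|^{p-2}\asymp r^{2-q}$ on $B$ and $2-q<1$. For $p<2$ it is because the gradients are bounded.

Fix $t$ with $\frac{2n}{n+2}<t<\frac{2n}{n+1}$. Then $r^{-t/(2-t)}$ is integrable on $B$. By (\ref{coer}) and H\"older's inequality, $w/\delta$ is bounded in $W^{1,t}(B)$, which embeds compactly in $L^2(B)$. So along a subsequence $w/\delta\to\omega$ in $L^2_{loc}(\R^n)$, almost everywhere, and weakly in $H^1_{loc}(\R^n\setminus\{0\})$.

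On a compact annulus about $0$, $\nabla U$ does not vanish and $\nabla w\to0$ uniformly. By Taylor's formula, $\cR_1$ is there a quadratic form in $\nabla w$ whose coefficients converge uniformly to $\frac12p^2U^{p-2}A$. Weak lower semicontinuity, $\cR_1\ge0$ and exhaustion by annuli give
\[
\liminf\delta^{-2}\int\cR_1\,dv_h\ge\frac12\int p^2U^{p-2}A\nabla\omega\cdot\nabla\omega\,dx .
\]
Next, $\cR_2/\delta^2\to\frac12F''(U)\omega^2$ almost everywhere and in $L^1(B_0)$. Outside $B_0$ we have $\cR_2\ge0$, so Fatou's lemma gives
\[
\liminf\delta^{-2}\int\cR_2\,dv_h\ge\frac12\int F''(U)\omega^2dx .
\]
Both right-hand sides are finite, by (\ref{Rup}). Since $F''(U)\ge cU^{p-2}r^q$ for large $r$, the function $\phi=p\omega/U$ belongs to $\cX$. Proposition \ref{spec}(i) completes the proof.\bl

\begin{lema}\label{UE}
We have $\delta\le C\eps^2$.
\end{lema}

\n {\bf Proof of Lemma \ref{UE}.} Otherwise $\eps^2/\delta\to0$ along a sequence. Let $\phi$ be given by Lemma \ref{comp}. Then $\cQ(\phi)\le0$ by (\ref{Rup}), and $\int\phi\,d\mu=0$ by (\ref{mean}) and (\ref{tail}). Proposition \ref{spec}(ii) gives $\phi=r^{q-2}y\cdot x$.

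By (\ref{orth}), (\ref{s}) and the radial symmetry of $U$, we have $\int w\,\chi'(r)\frac xr\,dv_h=O(\eps^2)$. Divide by $\delta$, pass to the limit and take the scalar product with $y$. This gives
\[
\int U\,r^{q-3}\chi'(r)\,(y\cdot x)^2dx=0,
\]
so $y=0$. Thus $w/\delta\to0$ in $L^2(B_0)$. Dividing the first inequality of (\ref{coer}) by $\delta^2$ now gives $c\le o(1)$, a contradiction.\bl

\n {\bf Proof of Theorem \ref{TL} for $p>1$.} By Lemma \ref{UE}, the last three terms of (\ref{main}) are $O(\eps^4)$. So (\ref{EU}) gives
\begin{equation}\label{second}
\Lambda(\eps)=-\frac{m_2R_g(z_\eps)}{2n}\eps^2+O(\eps^4).
\end{equation}
Together with (\ref{up}) at a maximum point of $R_g$, this proves (a).

Now let $S=0$. By (a) and (\ref{second}), $R_g(z_\eps)=O(\eps^2)$. Take a sequence realizing $\liminf\Lambda(\eps)/\eps^4$. We may assume that $z_\eps\to z$, where $R_g(z)=0$, that the coordinate frames converge, and that $\delta/\eps^2$ has a finite positive limit. Lemma \ref{comp} then holds with $\eps^2$ in place of $\delta$, and (\ref{mean}) gives $\int\phi\,d\mu=0$.

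Divide (\ref{main}) by $\eps^4$ and use (\ref{EU}), discarding the nonnegative term containing $-R_g(z_\eps)$. By (\ref{s}) and (\ref{tail}),
\[
\liminf\frac{\Lambda(\eps)}{\eps^4}\ge\frac{m_4P_g(z)}{72n(n+2)}-\frac13\int Ric_z(x,x)\phi\,d\mu+\frac12\cQ(\phi).
\]
The form $Ric_z$ is trace-free. By Proposition \ref{spec}(iii), the right-hand side is at least
\[
\frac{m_4\big(P_g(z)-8\sigma|Ric_z|^2\big)}{72n(n+2)}=-\frac{m_4Q_p(z)}{72n(n+2)}\ge-\frac{m_4Q_p^*}{72n(n+2)} .
\]

For the opposite bound, take $z$ with $R_g(z)=0$ and $Q_p(z)=Q_p^*$. Let $\phi\in C_c^\infty(\R^n\setminus\{0\})$ satisfy $\int\phi\,d\mu=0$, and put $v=U(1+\eps^2\phi/p)$. Then $\int v^pdv_h=1+O(\eps^4)$. Taylor's formula and Proposition \ref{spec}(i) give
\[
E_h(v)=1+\eps^4\Big(\frac{m_4P_g(z)}{72n(n+2)}-\frac13\int Ric_z(x,x)\phi\,d\mu+\frac12\cQ(\phi)\Big)+o(\eps^4).
\]
Cutting off and normalizing change this by $O(\eps^6)$, by (\ref{norm}). Taking the infimum over $\phi$ proves (b).\bl

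\section{Validity of the sharp inequality}

For $\tau>0$ put
\[
Y_\tau=e^{\tau\Ent/n}-\cA_0(p)^{\tau/p}G^\tau=\cA_0(p)^{\tau/p}G^\tau\big(e^{\tau X/n}-1\big),\qquad\ell_\tau=\limsup_{G\to\infty}Y_\tau .
\]
By (\ref{jen}), $Y_\tau$ is bounded above wherever $G$ is bounded. So $(L_\tau)$ holds if and only if $\ell_\tau<+\infty$.

If $\limsup G^kX=\lambda\in\R$, then $\limsup G^{k-\tau}Y_\tau=\frac\tau n\cA_0(p)^{\tau/p}\lambda$. Hence
\begin{equation}\label{ell}
\ell_\tau\le0\ \text{ if }\tau<k,\qquad\ell_k=\tfrac kn\cA_0(p)^{k/p}\lambda,\qquad\ell_\tau=(\operatorname{sgn}\lambda)\,\infty\ \text{ if }\tau>k,\ \lambda\ne0 .
\end{equation}

\n {\bf Proof of Theorem \ref{T2}.} Theorem \ref{T1}(a) gives $\limsup X=0$, that is, $\limsup e^{p\Ent/n}/G^p=\cA_0(p)$. With (\ref{jen}) this proves (a). Part (b), and the cases $S\ne0$ of (c) and (d), follow from (\ref{ell}) with $k=2$. The cases $S=0$ follow from (\ref{ell}) with $k=4$.\bl

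The next statement covers some degenerate metrics. Its Sobolev analogue is in \cite{DH}.

\begin{propo}\label{iso}
Suppose that $P(E)\ge n\omega_n^{1/n}|E|^{(n-1)/n}$ for all sets $E$ contained in geodesic balls of some fixed radius. Then $(L_p)$ holds for every $p$.
\end{propo}

\n {\bf Proof of Proposition \ref{iso}.} We may assume $p>2$, and take $3\iota$ smaller than that radius. Let $v^*$ be the Euclidean Schwarz symmetrization of $\tilde v$, and let $m=\int\tilde v^pdv_h$. The hypothesis gives the P\'olya--Szeg\H{o} inequality for $\tilde v$. By (\ref{norm}) and (\ref{euc2}),
\[
E_h(\tilde v)\ge E_\xi(v^*)\ge m(1-\log m).
\]
By (\ref{cut}), $\Lambda(\eps)\ge-Ce^{-\iota/\eps}$. Then (\ref{XL}) gives $X\le G^{-p}$ for large $G$, so $\ell_p<+\infty$.\bl

The hypothesis holds for flat manifolds, and for surfaces with $R_g\le0$ by Weil's isoperimetric inequality \cite{W}. Under nonpositive sectional curvature it follows from the Cartan--Hadamard conjecture, for which proofs in all dimensions were recently announced (see \cite{ADNR} and its references). We do not use this.

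\medskip
\n {\bf Proof of Corollary \ref{C}.} Parts (a) and (b) follow from Theorem \ref{T2} and Proposition \ref{iso}, since $Q_p=3|Rm_g|^2$ on a Ricci-flat manifold.

In (c) we have $n=6$, $R_g=0$ and $|Rm_g|^2=|Ric_g|^2=24$. Thus $Q_p=24(8\sigma-5)$, and we must compare $\sigma$ with $5/8$. By (\ref{sigma}),
\[
\sigma_0\le\sigma\le\sigma_0+\frac1p,\qquad\sigma_0=\frac{\pi_0}{(p-1)\gamma-1},\qquad\pi_0=\frac{\Gamma(a+b)^2}{\Gamma(a)\Gamma(a+2b)} .
\]
At $p=4$ we have $3\gamma=\sqrt{85}-7\in(2,\frac94)$, so $a>5$ and $0<b<1$. For fixed $a$, $\pi_0$ decreases in $b\ge0$, because $\log\Gamma$ is convex. Hence $\pi_0\ge\frac a{a+1}>\frac56$, and $\sigma_0>\frac23>\frac58$. By continuity of $\sigma_0$, $Q_p>0$ for $p$ near $4$.

As $p\to\infty$, we have $q\to1$, $\gamma\to0$, $(p-1)\gamma\to\frac{12}5$, $a\to6$ and $b\to2$. So $\sigma\to\frac7{12}\cdot\frac57=\frac5{12}<\frac58$, and $Q_p<0$ for large $p$. Theorem \ref{T2} now gives (c).\bl

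\section{Existence and non-existence of extremals}

When $(L_p)$ holds, $\cB_0(p,g)=\sup_\cH Y_p$ and $\cE_0(p,g)$ is the set of maximizers. In particular $\cB_0(p,g)\ge\ell_p$, and constants show that $\cB_0(p,g)\ge|M|^{-p/n}>0$. For $p=2$ we have $m_2=n$ and $\cA_0(2)=2/(n\pi e)$, so (\ref{ell}) gives $\ell_2=S/(2n\pi e)$. This recovers Brouttelande's bound.

\medskip
\n {\bf Proof of Theorem \ref{T3}(a).} In each listed case, Theorem \ref{T1} and (\ref{ell}) give $\cB_0(p,g)>\ell_p$. So maximizing sequences, and the set $\cE_0(p,g)$, are bounded in $H^{1,p}(M)$. Since $\Ent$ is continuous in $L^{\bar p}$ and $G$ is weakly lower semicontinuous, a maximizer exists.

Each $u\in\cE_0(p,g)$ solves
\[
\alpha\,\Delta_{p,g}u=|u|^{p-2}u\,(\log|u|^p+\lambda),\qquad\alpha=\frac{n\,\cA_0(p)}{p\,(\cA_0(p)G(u)^p+\cB_0(p,g))},\qquad\lambda=\alpha G(u)^p-\Ent(u).
\]
The numbers $\alpha$, $1/\alpha$ and $\lambda$ are bounded on $\cE_0(p,g)$. The function $|u|$ is also extremal, so (\ref{moser}), applied on small balls, bounds $\|u\|_\infty$. Thus $\cE_0(p,g)$ is bounded in $C^{1,\beta}(M)$. It is closed in $C^1(M)$, hence compact.\bl

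\n {\bf Proof of Theorem \ref{T3}(b).} Here $p=2$. On a manifold of any dimension $k\ge1$ we write
\[
J_\eps(u)=2\eps^2G(u)^2-\Ent(u)-k\log\eps-k\big(1+\tfrac12\log2\pi\big),
\]
which agrees with the earlier definition. Put $\beta(\eps)=\min\{\eps^2,\eps^4\}$ and $L=2\pi j$. Below, constants do not depend on $L$.

We first claim that on the flat torus $(\R/L\mathbb Z)^k$,
\begin{equation}\label{flat}
J_\eps\ge-CL^{-2}\beta(\eps)\qquad\text{for all }\eps>0 .
\end{equation}
On the unit torus, Theorem \ref{TL}(a) gives $J_\eps\ge-C\eps^4$ for $\eps\le\eps_0$. (For $k=1$, apply it to $u(x_1)u(x_2)$.) For $\eps\ge\eps_0$ we have $J_\eps\ge J_{\eps_0}-k\log(\eps/\eps_0)\ge-C\eps^2$. Scaling gives the bound $-C\beta(\eps/L)$ on the torus of side $L$, and (\ref{flat}) follows.

Write $H(t)=2+\cos t$ and $f=H^{2/(n-1)}\ge1$. Then $g=dt^2+f^2|dy|^2$, $dv_g=H^2dt\,dy$, and
\[
R_g=-\frac{4H''}H-(n-1)\frac{f'^2}{f^2}\le\frac{4\cos t}{2+\cos t}\le\frac43,
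\]
with equality at $t=0$. So $S=\frac43$, and
\[
V:=S+\frac{4H''}H=\frac{8(1-\cos t)}{3(2+\cos t)}\ge\frac89(1-\cos t).
\]

Given $u\in\cH$, put $v=Hu$ and $\rho(t)^2=\int v^2dy$. Then $\int\rho^2dt=1$, $\rho'^2\le\int v_t^2dy$, and
\begin{align*}
G(u)^2&=\iint\Big(v_t^2+\frac{H''}Hv^2+f^{-2}|\nabla_yv|^2\Big)dt\,dy,\\
\Ent(u)&=\iint v^2\big(\log v^2-(n-1)\log f\big)\,dt\,dy .
\end{align*}
For each $t$ with $\rho(t)>0$, apply (\ref{flat}) to $v(t,\cdot)/\rho(t)$ with parameter $\eps/f(t)$. Multiply by $\rho(t)^2$ and integrate in $t$. The terms containing $\log f$ cancel, and we get
\begin{equation}\label{red}
J_\eps(u)+\frac S2\eps^2\ge J_\eps(\rho)+\frac{\eps^2}2\int V\rho^2dt-CL^{-2}\beta(\eps),
\end{equation}
where $J_\eps(\rho)$ is computed on the circle of length $L$.

Let $K=\int\rho'^2dt$ and $N=\int(1-\cos t)\rho^2dt$. Since $\sin^2t\le2(1-\cos t)$, integration by parts gives
\[
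1-N=-2\int\rho\rho'\sin t\,dt\le2\sqrt{2NK}.
\]
So $N\ge\frac12$ or $NK\ge\frac1{32}$, and in both cases $N\ge\frac1{32(1+K)}$. Next, $J_\eps(\rho)=J_{\eps/\sqrt2}(\rho)+\eps^2K-\frac12\log2$. Using (\ref{flat}) at both $\eps$ and $\eps/\sqrt2$, we obtain $J_\eps(\rho)\ge(\eps^2K-1)_+-CL^{-2}\beta(\eps)$. Thus the right-hand side of (\ref{red}) is at least
\[
(\eps^2K-1)_++\frac{\eps^2}{72(1+K)}-CL^{-2}\beta(\eps).
\]
If $\eps^2K\le2$, the second term is at least $\beta(\eps)/216$. Otherwise the first two terms add up to at least $\eps^2\big(\frac K2+\frac1{72(1+K)}\big)\ge\eps^2/72$.

For large $L$ we conclude that $J_\eps(u)+\frac S2\eps^2>0$ for all $u\in\cH$ and all $\eps>0$. The choice $\eps^2=n/(4G(u)^2+S)$ gives
\[
\Ent(u)<\frac n2\log\Big(\cA_0(2)G(u)^2+\frac S{2n\pi e}\Big).
\]
Since $\cB_0(2,g)\ge S/(2n\pi e)$, this is the inequality with both best constants, and it is always strict.\bl

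\n {\bf Proof of Theorem \ref{T3}(c).} Write $\cA_0=\cA_0(1)$ and $\cB_0=\cB_0(1,g)$. Approximating indicators as in Section 2.2, we get
\begin{equation}\label{sets}
|E|^{-1/n}\le\cA_0\frac{P(E)}{|E|}+\cB_0
\end{equation}
for every set $E$ of finite perimeter and positive volume. If $u$ is extremal, then (\ref{cake}), Jensen's inequality and (\ref{sets}) give
\[
\cA_0G(u)+\cB_0=e^{\Ent(u)/n}\le\exp\int\log|E_t|^{-1/n}d\nu\le\int|E_t|^{-1/n}d\nu\le\cA_0G(u)+\cB_0 .
\]
Equality in Jensen's inequality forces $|E_t|$ to be constant $\nu$-almost everywhere. So $|u|$ is a multiple of an indicator. A function in $H^{1,1}(M)$ with finitely many values is constant, which proves the first claim.

Consequently extremals exist only if $\cB_0=|M|^{-1/n}$. On the torus in the statement, $|M|=L$, and there is a slab with $|E|=L/2$ and $P(E)=2$. Since $n\ge2$, (\ref{sets}) gives
\[
\cB_0\ge(L/2)^{-1/n}-4\cA_0/L>L^{-1/n}
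\]
for large $L$. Hence $\cE_0(1,g)$ is empty.\bl

\begin{thebibliography}{99}\small
\bibitem{ADNR} M. Agnoletto, M. F. Da Silva, S. Nardulli, R. Resende, The generalized Cartan--Hadamard conjecture, arXiv:2610.37817.
\bibitem{AC} M. T. Alves, J. Ceccon, Sharp $L^p$-Moser inequality on Riemannian manifolds, arXiv:1408.1620.
\bibitem{BDK} Z. M. Balogh, S. Don, A. Krist\'aly, Sharp weighted log-Sobolev inequalities: characterization of equality cases and applications, Trans. Amer. Math. Soc. 377 (2024).
\bibitem{BE} G. Bianchi, H. Egnell, A note on the Sobolev inequality, J. Funct. Anal. 100 (1991).
\bibitem{Br} C. Brouttelande, On the second best constant in logarithmic Sobolev inequalities on complete Riemannian manifolds, Bull. Sci. Math. 127 (2003).
\bibitem{CC} J. Ceccon, L. Cioletti, Equivalence of optimal $L^1$-inequalities on Riemannian manifolds, arXiv:1404.3234.
\bibitem{CM} J. Ceccon, M. Montenegro, Sharp $L^p$-entropy inequalities on manifolds, arXiv:1307.7115; see also arXiv:1505.02440.
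\bibitem{Ch} L. Cheng, The power series expansions of logarithmic Sobolev, $\mathcal W$-functionals and scalar curvature rigidity, arXiv:2409.06117.
\bibitem{DD} M. Del Pino, J. Dolbeault, The optimal Euclidean $L^p$-Sobolev logarithmic inequality, J. Funct. Anal. 197 (2003).
\bibitem{D} O. Druet, Sharp local isoperimetric inequalities involving the scalar curvature, Proc. Amer. Math. Soc. 130 (2002).
\bibitem{DH} O. Druet, E. Hebey, The $AB$ program in geometric analysis: sharp Sobolev inequalities and related problems, Mem. Amer. Math. Soc. 160 (2002).
\bibitem{FZ} A. Figalli, Y. R.-Y. Zhang, Sharp gradient stability for the Sobolev inequality, Duke Math. J. 171 (2022).
\bibitem{G} I. Gentil, The general optimal $L^p$-Euclidean logarithmic Sobolev inequality by Hamilton--Jacobi equations, J. Funct. Anal. 202 (2003).
\bibitem{GV} A. Gray, L. Vanhecke, Riemannian geometry as determined by the volumes of small geodesic balls, Acta Math. 142 (1979).
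\bibitem{N} S. Nardulli, The isoperimetric profile of a smooth Riemannian manifold for small volumes, Ann. Global Anal. Geom. 36 (2009); arXiv:0710.1396.
\bibitem{Se} J. Serrin, Local behavior of solutions of quasi-linear equations, Acta Math. 111 (1964).
\bibitem{To} P. Tolksdorf, Regularity for a more general class of quasilinear elliptic equations, J. Differential Equations 51 (1984).
\bibitem{Tr} N. S. Trudinger, On Harnack type inequalities and their application to quasilinear elliptic equations, Comm. Pure Appl. Math. 20 (1967).
\bibitem{W} A. Weil, Sur les surfaces \`a courbure n\'egative, C. R. Acad. Sci. Paris 182 (1926).
\end{thebibliography}

\end{document}
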